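\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\NF}{\mathcal{NF}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The bilinear Hilbert transform along non-flat curves]
{A short proof of the boundedness of the bilinear Hilbert transform
along non-flat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lie's theorem that the bilinear Hilbert transform
along a non-flat curve maps $L^2(\R)\times L^2(\R)$ to $L^1(\R)$. Its core is
one integration by parts in physical space. Only two derivatives of the curve
are used.
\end{abstract}

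\maketitle

\section{\bf Introduction}

This paper concerns the $L^2\times L^2\to L^1$ bound for the bilinear Hilbert
transform along $\Gamma=(t,-\g(t))$,
\[
H_\Gamma(f,g)(x)=\mathrm{p.v.}\int_\R f(x-t)\,g(x+\g(t))\,\frac{dt}{t},
\]
when $\g$ is curved near zero and near infinity.

The bound was proved for monomials by Li \cite{Li}, using $\sigma$-uniformity,
and for a large class $\NF^C$ by Lie \cite{Lie}, using a Gabor decomposition.
Related classes were treated in \cite{GX,LY}. The common plan is to show that a
single-scale piece of the operator decays as the frequency grows. In
\cite{Li,Lie,GX} one computes the multiplier by stationary phase and then
combines two different arguments, according to the size of $\g'$ relative to
the frequency. Such decay estimates have since been obtained in other ways
\cite{Ch,CDR,GL}, and for monomials they follow from methods of additive
combinatorics (see \cite{GLZ}). The shortest route we know is that of Hsu and
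Lin \cite{HL}, which combines stationary phase with Cauchy--Schwarz on the
Fourier side.

Our proof does not compute the multiplier. We pair a single-scale piece with
$h\in L^\infty$ and regard the result as a linear operator $T$, whose kernel is
a bump function times $h(X(y,z))$. The squared Hilbert--Schmidt norm of $T^*T$
is an integral over rectangles of the product of the values of $h\circ X$ at
the four corners. An explicit vector field on the space of rectangles keeps $X$
fixed at three corners, and one integration by parts along it gives the decay.
There are no wave packets and no separate regimes.

This already proves the theorem for polynomials, for power-like curves, and in
all the cases written out in \cite{Lie}. Like the earlier decay estimates, it
needs a condition on $\g'''$, and that condition fails for some curves in
$\NF^C$ (see Section \ref{s:rem}). To reach the whole class we apply the same
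integration by parts to two different scales, where only $\g''$ matters, and
sum the scales with a Bessel inequality. This argument treats all curves at
once. It also answers two questions from \cite[Section 7]{Lie}: the third-order
hypothesis can be removed, and the asymptotic expansions can be replaced by
two-sided bounds.

Several of the ideas have earlier sources. Passing to the corners of a
rectangle is familiar from sublevel set estimates \cite{CCW} and from work on
expanding polynomials \cite{BT,T}. The third-order condition is the web
curvature condition of \cite{JMR,Ch}. Sorting by size, followed by packing and
Bessel estimates, is patterned on \cite{F,LT}. Lemma \ref{l:para} is a simple
relative of the paraproduct estimates in \cite{Lip}. None of these results is
used below.

\medskip
\noindent\textbf{Notations and tools.} Implicit constants depend only on $\g$.
The letters $N,M,\alpha,\beta,\kappa$ denote dyadic numbers, that is, elements
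of $2^{\mathbb Z}$, and $\mathcal M$ is the Hardy--Littlewood maximal operator.
Fix a smooth even $\varphi$, supported in $(-2,2)$ and equal to $1$ near
$[-1,1]$. Let $S_N$ have symbol $\varphi(\xi/N)$, and put
\[
f_N=S_Nf-S_{N/2}f,\qquad h^N=S_{4N}h-S_{N/8}h .
\]
The symbol of $h\mapsto h^N$ equals $1$ on $N/4\le|\xi|\le4N$. Besides
Plancherel's theorem and the $L^2$ bound for $\mathcal M$, we use two classical
facts about Carleson measures \cite[Chapters II and IV]{S}.
\begin{itemize}
\item[(C1)] For every interval $J$,
$\ \sum_{N\ge1/|J|}\int_J|h^N|^2\lesssim|J|\,\|h\|_\infty^2$.
\item[(C2)] If $\mu(J\times(0,|J|])\le\CC|J|$ for all intervals $J$, and
$|F(y,s)|\le G(x)$ whenever $|x-y|\le s$, then
$\int|F|^2d\mu\lesssim\CC\|G\|_2^2$.
\end{itemize}

\section{\bf Main Result}

We recall the class of \cite{Lie}. Put $I_0=\{1/4\le|t|\le4\}$ and
\[
\g_j(t)=\frac{\g(2^{-j}t)}{2^{-j}\g'(2^{-j})} .
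\]
A function $\g\in\NF$ is continuous on $\R\setminus\{0\}$. Near the origin it
is at least $C^4$, its derivative does not vanish, and:
\begin{itemize}
\item[(a)] $\g_j\to Q$ in $C^4(I_0)$ as $j\to\infty$, with $\inf|Q''|>0$;
\item[(b)] the inverses of the $\g_j'$ converge in $C^3$ to $r=(Q')^{-1}$, with
$\inf|r'|>0$ and $|s_1r'(s_1)-s_2r'(s_2)|\gtrsim|s_1-s_2|$;
\item[(c)] each interval $[s,2s]$ contains boundedly many of the numbers
$|2^{-j}\g'(2^{-j})|$.
\end{itemize}
The same is required near infinity, with $j\to-\infty$ and a possibly different
$Q$. The class $\NF^C$ is obtained by adding constants. We shall not need (b)
or (c).

\begin{main}
Let $\g$ be a real measurable function which, for all sufficiently small and all
sufficiently large $|t|$, is $C^2$ and satisfies
\begin{equation}\label{hyp}
0<|\g(t)|\approx|\g(-t)|\approx|t\g'(t)|\approx|t^2\g''(t)| .
\end{equation}
Then $H_\Gamma$ extends to a bounded operator from $L^2(\R)\times L^2(\R)$ to
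$L^1(\R)$, and this remains true if a constant is added to $\g$. In particular
it is true for every $\g\in\NF^C$.
\end{main}

\noindent\textbf{Observations.}
1) Adding a constant to $\g$ only translates $g$. To see that $\g\in\NF$
satisfies \eqref{hyp}, note that on each component of $I_0$ the function $Q'$
is strictly monotone and, being a limit of functions without zeros, does not
change sign. So $Q'\ne0$ in the interior of $I_0$. From
$\g_j(2t)=2\g_j'(2)\g_{j-1}(t)$ we get $Q(2t)=2Q'(2)Q(t)$. A zero of $Q$ with
$1\le|t|\le2$ would thus give another at $2t$, contradicting strict
monotonicity. Hence $|\g_j|\approx|\g_j'|\approx|\g_j''|\approx1$ on
$1\le|t|\le2$ for large $|j|$, which is \eqref{hyp}.

2) By \eqref{hyp}, near each of $0^\pm$ and $\pm\infty$ the functions
$t\g'/\g$ and $t\g''/\g'$ have constant sign and modulus $\approx1$. So for
large $j$, and again for large $-j$, the sequences $\log|\g(2^{-j})|$ and
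$\log|\g'(2^{-j})|$ are monotone with increments of size $\approx1$.

3) It follows that near the origin either $|\g(t)|\lesssim|t|^c$ or
$|\g(t)|\gtrsim|t|^{-c}$, for some $c>0$. For Schwartz $f,g$, the integral
defining $H_\Gamma(f,g)(x)$ therefore converges absolutely once $t$ is paired
with $-t$.

\section{\bf The analysis of the operator}

In this section we remove the part of $H_\Gamma$ in which curvature plays no
role.

\subsection{Separating the scales}
Let $\rho(t)=(\varphi(t)-\varphi(2t))/t$. This function is odd and supported in
$1/2<|t|<2$, and $\sum_j2^j\rho(2^jt)=1/t$. Put
\[
H_j(f,g)(x)=\int f(x-2^{-j}t)\,g(x+\g(2^{-j}t))\,\rho(t)\,dt .
\]
By Observation 3 and Fatou's lemma, it suffices to bound finite sums
$\sum_jH_j$ uniformly. Each $H_j$ maps $L^2\times L^2$ to $L^1$ with norm at
most $\|\rho\|_1$. So we may discard finitely many $j$, and assume that $f,g$
are real, with Fourier transforms compactly supported in $\R\setminus\{0\}$.

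Treat $j>0$ and $j<0$ separately. By Observation 2, the ratio of
$|\g(2^{-j})|$ to $2^{-j}$ tends to $0$ or to $\infty$. Let $a_j$ be the larger
of these two numbers and $b_j$ the smaller, rounded to dyadic numbers. After
exchanging the names of $f$ and $g$ if necessary,
\[
H_j(f,g)(x)=\int f(x+a_jp_j(t))\,g(x+b_jq_j(t))\,\rho(t)\,dt .
\]
One of $p_j,q_j$ is $-t$, and \eqref{hyp} gives, for $1/2\le|t|\le2$,
\begin{equation}\label{pq}
\|p_j\|_{C^2}+\|q_j\|_{C^2}\lesssim1,\qquad
|p_j'|\approx|q_j'|\approx|(q_j'/p_j')'|\approx1 .
\end{equation}
Let $L$ be a sufficiently large constant, depending only on $\g$. Discarding
more $j$ and splitting the rest into residue classes, we may assume that
\begin{equation}\label{sep}
\begin{gathered}
b_j\le a_j/L,\quad\text{the sequences $(a_j)$ and $(b_j)$ are monotone,}\\
\text{and in each, consecutive terms differ by a factor at least $L$.}
\end{gathered}
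\end{equation}
The estimates below are uniform in large $L$. We omit the index $j$ from
$a,b,p,q$ when it is fixed.

\subsection{The paraproducts}
Expand $H_j(f,g)$ as the sum over $\alpha,\beta$ of $H_j(F,G)$, where
$F=f_{\alpha/a_j}$ and $G=g_{\beta/b_j}$. Since $\int\rho=0$,
\begin{equation}\label{split}
H_j(F,G)=\one_{\beta\le1}H_j(F,1)\,G+\one_{\alpha\le1}F\,H_j(1,G)
+R_{j,\alpha,\beta},
\end{equation}
where $R_{j,\alpha,\beta}(x)$ equals
\[
\int\big[F(x+ap(t))-\one_{\alpha\le1}F(x)\big]
\big[G(x+bq(t))-\one_{\beta\le1}G(x)\big]\rho(t)\,dt .
\]
The map $F\mapsto H_j(F,1)$ has symbol $\int e^{ia\xi p(t)}\rho(t)\,dt$. By
$\int\rho=0$ and an integration by parts,
\begin{equation}\label{lin}
\|H_j(F,1)\|_2\lesssim\min(\alpha,\alpha^{-1})\|F\|_2 .
\end{equation}

\begin{lemma}\label{l:para}
Let $(N_j)$ and $(M_j)$ be finite monotone sequences of dyadic numbers, with
consecutive $N_j$ differing by a factor at least $8$. If $\widehat{u_j}$ is
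supported in $N_j/2\le|\xi|\le2N_j$, then
\[
\Big\|\sum_ju_j\,S_{M_j}g\Big\|_1\lesssim
\Big(\sum_j\|u_j\|_2^2\Big)^{1/2}\|g\|_2 .
\]
\end{lemma}

\begin{proof}
Suppose first that $M_j\le N_j/8$ for all $j$; here $(M_j)$ need not be
monotone. When the $j$th term is paired with $h\in L^\infty$, we may replace
$h$ by $h^{N_j}$. Also $|S_{M_j}g(y)|\lesssim\mathcal Mg(x)$ for
$|x-y|\le1/N_j$. So (C1) and (C2) give
\[
\sum_j\int|S_{M_j}g|^2|h^{N_j}|^2\lesssim\|g\|_2^2\|h\|_\infty^2,
\]
and Cauchy--Schwarz finishes this case.

In general write $S_{M_j}g=\sum_{M\le M_j}g_M$. The terms with $M\le N_j/16$
fall under the first case, and those with $N_j/8\le M\le8N_j$ are bounded by
Cauchy--Schwarz. What remains is
\[
\sum_Mg_M\sum_{j:\ 16N_j\le M\le M_j}u_j .
\]
By monotonicity the inner sum runs over consecutive $j$. It therefore equals
$S_{N'}u-S_{N''}u$, where $u=\sum_ju_j$ and $N',N''\le M/8$. After splitting
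$\log_2M$ modulo $3$, the first case applies again.
\end{proof}

Summed over $j$ and $\beta$, the first term of \eqref{split} becomes
$\sum_jH_j(f_{\alpha/a_j},1)\,S_{1/b_j}g$. By \eqref{lin} and Lemma
\ref{l:para}, its $L^1$ norm is $O(\min(\alpha,\alpha^{-1})\|f\|_2\|g\|_2)$,
which is summable in $\alpha$. The second term is symmetric.

\subsection{The off-diagonal terms}
Call $(\alpha,\beta)$ \emph{diagonal} if $\alpha,\beta>1$ and
$C_1^{-1}\le\alpha/\beta\le C_1$, where $C_1$ is a large constant independent
of $L$. We claim that all other pairs satisfy
\begin{equation}\label{off}
\|R_{j,\alpha,\beta}\|_1\lesssim
\min(\alpha,\beta,\alpha^{-1},\beta^{-1})\,\|F\|_2\|G\|_2 .
\end{equation}
The two brackets in $R_{j,\alpha,\beta}$ have $L^2$ norms
$O(\min(1,\alpha)\|F\|_2)$ and $O(\min(1,\beta)\|G\|_2)$. This proves
\eqref{off} if $\alpha,\beta\le C_1$. By symmetry, it remains to prove the
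bound with $\alpha^{-1}$ when $\alpha>C_1\max(1,\beta)$. In view of
\eqref{split} and \eqref{lin}, we need only prove it for $H_j(F,G)$.

Let $B$ be the best constant in
\[
\Big\|\int u(\cdot+ap)\,v(\cdot+bq)\,\sigma\,dt\Big\|_1
\le B\|\sigma\|_{C^1}\|u\|_2\|v\|_2,
\]
where $\supp\sigma\subset\supp\rho$ and $\hat u,\hat v$ are supported in the
annuli of $F,G$. It is finite. Write $u=U'$ with
$\|U\|_2\lesssim(a/\alpha)\|u\|_2$. Integrating by parts in $t$ turns the
integral into
\[
-\frac1a\int U(\cdot+ap)\,v(\cdot+bq)\Big(\frac{\sigma}{p'}\Big)'dt
-\frac ba\int U(\cdot+ap)\,v'(\cdot+bq)\,\frac{\sigma q'}{p'}\,dt .
\]
Hence $B\lesssim\alpha^{-1}+(\beta/\alpha)B$, and $B\lesssim\alpha^{-1}$ if
$C_1$ is large. This proves \eqref{off}.

We sum \eqref{off} over $j$ by Cauchy--Schwarz, and then over $\alpha,\beta$.
For diagonal pairs $R_{j,\alpha,\beta}=H_j(F,G)$. So the Main Theorem is
reduced to the following statement, in which $h$ is real.

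\begin{prop}\label{p:diag}
For each $\kappa\in[C_1^{-1},C_1]$,
\[
\sum_j\sum_{\beta>1}\Big|\int H_j(f_{\kappa\beta/a_j},g_{\beta/b_j})\,h\Big|
\lesssim\|f\|_2\|g\|_2\|h\|_\infty .
\]
\end{prop}

\section{\bf Discretization and the key estimate}

From now on $\|h\|_\infty\le1$ and all functions are real. The cancellation of
$\rho$ is no longer needed, so we replace $\rho$ by its restriction to one
half-line. For an interval $I$ we write $I^*$ for its concentric dilate by a
large fixed constant.

\subsection{Blocks}
Let $I$ have length $a$. A \emph{block} on $I$, of width $b\le a$ and frequency
$M$, is an operator
\[
Tu(y)=\int k(X(y,z))\,\sigma(y,z)\,u(z)\,dz,\qquad X(y,z)=z-\Phi(z-y),
\]
with the following properties.
\begin{itemize}
\item[(i)] The \emph{profile} $k$ is $C^1$, $|k|\lesssim1$, and $k=K'$ with
$|K|\lesssim1/M$.
\item[(ii)] $\sigma$ is $C^1$ and supported in $I^*\times I^*$, with
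$|\sigma|\lesssim a^{-1}$ and $|\nabla\sigma|\lesssim a^{-2}$.
\item[(iii)] On an open interval containing $z-y$ for all
$(y,z)\in\supp\sigma$, the function $\Phi$ is $C^2$, with $|\Phi'|\le1/2$,
$|\Phi'|\approx b/a$ and $|\Phi''|\approx b/a^2$.
\end{itemize}
A block has Hilbert--Schmidt norm $O(1)$.

Fix $j$. Take a smooth partition of unity $\sum_I\chi_I=1$, indexed by the
dyadic intervals of length $a=a_j$, with $\supp\chi_I\subset3I$ and
$|\chi_I|+a|\chi_I'|\lesssim1$. Put
\[
\Lambda_I(f,g,h)=\iint f(y)\,g(z)\,h(x)\,\chi_I(z)\,\rho(t)\,dt\,dx,
\qquad y=x+ap(t),\quad z=x+bq(t).
\]

\begin{lemma}\label{l:block}
If $k$ satisfies {\rm(i)}, there are blocks $T$ and $B$ on $I$, of width $b$
and with profile $k$, such that
$\Lambda_I(u,v,k)=\langle u,Tv\rangle$ and
$\Lambda_I(u,k,v)=\langle u,Bv\rangle$ for all $u,v\in L^2$.
\end{lemma}

\begin{proof}
Let $\tau=bq'/(ap')$. By \eqref{pq} and \eqref{sep},
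$|\tau|\approx|\tau'|\approx b/a\le1/L$. For $T$, use $(y,z)$ as variables.
Then $x=z-\Phi(z-y)$, where $\Phi(bq-ap)=bq$, and
\[
\Phi'=\frac{\tau}{\tau-1},\qquad\sigma=\frac{\chi_I(z)\rho(t)}{|bq'-ap'|}.
\]
For $B$, use $(y,x)$. Then $z=x-\Phi(x-y)$, where $\Phi(-ap)=-bq$, and
\[
\Phi'=\tau,\qquad\sigma=\frac{\chi_I(z)\rho(t)}{|ap'|}.
\]
In both cases the argument of $\Phi$ has $t$-derivative of size $\approx a$, so
(ii) and (iii) hold.
\end{proof}

A \emph{tile} is a triple $P=(j,\beta,I)$, with $\beta>1$ and $I=I_P$ a dyadic
interval of length $a_j$. Put $N_P=\kappa\beta/a_j$ and $M_P=\beta/b_j$. Since
$N_P\le M_P/8$ by \eqref{sep}, we may replace $h$ by $h^{M_P}$ in the
corresponding term of Proposition \ref{p:diag}. The function $h^{M_P}$
satisfies (i) with $M=M_P$. Let $T_P$ be the block $T$ of Lemma \ref{l:block}
with this profile; its width times its frequency is $\beta$. It now suffices to
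show, for any finite set of tiles, that
\begin{equation}\label{goal}
\sum_P|\langle f_{N_P},T_P\,g_{M_P}\rangle|\lesssim\|f\|_2\|g\|_2 .
\end{equation}

\subsection{Integration by parts over rectangles}

\begin{prop}\label{p:key}
Let $T$ be a block on an interval $I$ of length $a$, with width $b$ and
frequency $M$. Let $\tilde T$ be a block on an interval $\tilde I$ of length
$\tilde a\ge La$, with width $\tilde b$. Let $\lambda\ge1$. Then
\begin{align*}
\|T^*\tilde T\|&\lesssim\lambda^{-1/4}(a/\tilde a)^{1/2}
&&\text{if }\ bM\ge\lambda,\\
\|T\tilde T^*\|&\lesssim\lambda^{-1/4}(a/\tilde a)^{1/2}
&&\text{if }\ \min(b,\tilde b)M\ge\lambda .
\end{align*}
\end{prop}

\begin{proof}
Until the last paragraph we use only $\tilde a\ge a$. Write $(s,v)$ for $(y,z)$
in the first case and for $(z,y)$ in the second, so that $s$ is the variable
integrated out in the composition. The squared Hilbert--Schmidt norm of the
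composition is
\[
E=\int k(X(s,v))\;W\,\Sigma\;ds\,ds'\,dv\,d\tilde v,
\]
where
\begin{align*}
W&=k(X(s',v))\;\tilde k(\tilde X(s',\tilde v))\;
\tilde k(\tilde X(s,\tilde v)),\\
\Sigma&=\sigma(s,v)\,\sigma(s',v)\,\tilde\sigma(s',\tilde v)\,
\tilde\sigma(s,\tilde v).
\end{align*}
We have $|\Sigma|\lesssim(a\tilde a)^{-2}$ and
$\Omega:=\supp\Sigma\subset(I^*)^3\times\tilde I^*$.

Let $\theta=-X_s/X_v$ be the slope of the level curves of $X$. It is a function
of $v-s$, equal to $-\Phi'/(1-\Phi')$ in the first case and to the reciprocal
in the second. By (iii),
\begin{equation}\label{theta}
|(\log|\theta|)'|\approx a^{-1},\qquad|\nabla\log|X_s||\lesssim a^{-1}.
\end{equation}
In the first case $|\theta|\approx|X_s|\approx b/a$. In the second,
$|\theta|\approx a/b$ and $|X_s|\approx1$. Define $\tilde\theta$ likewise, and
set
\[
V=\frac{\tilde\theta(\tilde v-s')}{\tilde\theta(\tilde v-s)}\,\partial_s
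+\partial_{s'}+\theta(v-s')\,\partial_v
+\tilde\theta(\tilde v-s')\,\partial_{\tilde v}.
\]
This field annihilates $X(s',v)$, $\tilde X(s',\tilde v)$ and
$\tilde X(s,\tilde v)$, so $VW=0$. At the fourth corner,
\[
V\big(X(s,v)\big)=X_s(s,v)\,\Theta,\qquad
\Theta=\frac{\tilde\theta(\tilde v-s')}{\tilde\theta(\tilde v-s)}
-\frac{\theta(v-s')}{\theta(v-s)} .
\]
Both quotients in $\Theta$ are positive and $\approx1$. By \eqref{theta} and
(ii), on $\Omega$,
\[
|\operatorname{div}V|+|V\Theta|+|V\log|X_s||+(a\tilde a)^2|V\Sigma|
\lesssim D:=\frac{1+\sup|\theta|}{a}+\frac{\sup|\tilde\theta|}{\tilde a}.
\]
The ratio $D/|X_s|$ is $O(1/b)$ in the first case and $O(1/b+1/\tilde b)$ in
the second. In both cases, then, $D/(M|X_s|)\lesssim1/\lambda$.

Insert
\[
1=\frac1{1+\lambda\Theta^2}+\Theta\,\psi(\Theta),\qquad
\psi(\Theta)=\frac{\lambda\Theta}{1+\lambda\Theta^2},
\]
into $E$. Since $k(X)\Theta=V(K(X))/X_s$ and $VW=0$, the second term
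contributes
\[
-\int K(X(s,v))\;W\,\operatorname{div}
\Big(\frac{\psi(\Theta)\,\Sigma}{X_s}\,V\Big).
\]
Now $|K|\lesssim1/M$ and $|\psi|+|\psi'|\lesssim\lambda/(1+\lambda\Theta^2)$.
Hence both terms obey the same bound, and
\begin{equation}\label{rect}
E\lesssim\frac1{(a\tilde a)^2}\int_\Omega
\frac{ds\,ds'\,dv\,d\tilde v}{1+\lambda\Theta^2}.
\end{equation}

Finally, $|\Theta|$ is comparable to the modulus of the difference of the
logarithms of its two quotients. By \eqref{theta} these logarithms have sizes
$\approx|s-s'|/\tilde a$ and $\approx|s-s'|/a$. As $\tilde a\ge La$, we get
$|\Theta|\gtrsim|s-s'|/a$. The integral in \eqref{rect} is then
$O(\lambda^{-1/2}a^3\tilde a)$, so $E\lesssim\lambda^{-1/2}a/\tilde a$.
\end{proof}

\subsection{A shortcut for most curves}\label{s:short}
Take $\tilde T=T=T_P$ and $\lambda=\beta$ in the first case above. Suppose that
$\g$ is $C^3$ and that, uniformly in $j$,
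\begin{equation}\label{third}
|(\log|\theta|)''|\gtrsim a^{-2}.
\end{equation}
Then $|\Theta|\gtrsim|s-s'|\,|v-\tilde v|/a^2$, and \eqref{rect} gives
\[
\|T_P\|^4\le E\lesssim\beta^{-1/2}\log(2\beta).
\]
For fixed $\beta$, Cauchy--Schwarz in $I$ and $j$ bounds the sum in
\eqref{goal} by $O(\beta^{-1/9}\|f\|_2\|g\|_2)$, and this is summable. So for
such curves the proof ends here. They include $\g(t)=t^d$, $d\ge2$, and are
described in Section \ref{s:rem}. The next section does not use \eqref{third}.

\section{\bf The proof of the main theorem}\label{s:proof}

We prove \eqref{goal} for a fixed finite set of tiles. The \emph{packing
constant} of a subset $\PP$ is the finite number
\[
\CC(\PP)=\sup_J\frac1{|J|}\sum_{P\in\PP,\ I_P\subset J}|I_P|,
\]
the supremum being over all intervals. We first turn Proposition \ref{p:key}
into a Bessel inequality, and then use it to show that the tiles with large
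$\|T_P\|$ are sparse.

\begin{lemma}\label{l:bessel}
Let $\PP$ consist of tiles with $\beta\ge\lambda\ge1$. For
$P=(j,\beta,I)\in\PP$, let $B_P$ be any block on $I$ of width $b_j$ and
frequency $M_P$, and let $\|u_P\|_2\le U$. Suppose that either $N_P$ is constant
on $\PP$ and $\phi_P=B_Pu_P$, or $M_P$ is constant on $\PP$ and
$\phi_P=B_P^*u_P$. If $\|\phi_P\|_2\lesssim1$, then for all $F\in L^2$,
\[
\sum_{P\in\PP}\langle F,\phi_P\rangle^2\lesssim
\big(1+U^2\lambda^{-1/4}\CC(\PP)\big)\|F\|_2^2 .
\]
\end{lemma}

\begin{proof}
By duality it suffices to bound $\|\sum c_P\phi_P\|_2^2$ by the same constant
times $\sum c_P^2$. Expand the square. The function $\phi_P$ is supported in
$I_P^*$, and $P$ is determined by $I_P$. So the pairs with $|I_P|=|I_{P'}|$
contribute $O(\sum c_P^2)$. For the other pairs, \eqref{sep} and Proposition
\ref{p:key} give
\[
|\langle\phi_P,\phi_{P'}\rangle|\lesssim
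U^2\lambda^{-1/4}\langle e_P,e_{P'}\rangle,
\qquad e_P=|I_P|^{-1/2}\one_{3I_P^*} .
\]
Indeed, the left side vanishes unless $I_P^*$ meets $I_{P'}^*$, and then
$\langle e_P,e_{P'}\rangle\ge(|I_P|/|I_{P'}|)^{1/2}$ for $|I_P|\le|I_{P'}|$.

Apply (C2) with a mass $|I_P|$ placed at height $|I_P|$ above the center of
each $I_P$. This gives
$\sum_P\langle G,e_P\rangle^2\lesssim\CC(\PP)\|\mathcal MG\|_2^2$ for all $G$.
Dually, $\|\sum|c_P|e_P\|_2^2\lesssim\CC(\PP)\sum c_P^2$, which completes the
proof.
\end{proof}

For $n\ge0$ put $\lambda_n=A2^{24n}$, and let $\PP_n$ be the set of tiles with
$\beta\ge\lambda_n$ and $\|T_P\|\ge2^{-n-1}$.

\begin{lemma}\label{l:pack}
If the constant $A$ is large enough, then $\CC(\PP_n)\lesssim2^{4n}$.
\end{lemma}

\begin{proof}
Let $P\in\PP_n$, and write $I=I_P$, $a=|I|$, $M=M_P$. Choose a unit vector
$u_P$ with $\|T_P^*u_P\|_2\ge2^{-n-1}$, and put
\[
k_P(z)=a^{1/2}\,T_P^*u_P(z)=a^{1/2}\int h^M(X(y,z))\,\sigma(y,z)\,u_P(y)\,dy .
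\]
We check that $k_P$ satisfies (i). It is $C^1$, and it is $O(1)$ because
$\int_{I^*}|u_P|\lesssim a^{1/2}$. Since $X_z\approx1$ and $h^M$ has a
primitive of size $O(1/M)$, an integration by parts gives
$\int_{-\infty}^{z_0}h^M(X)\,\sigma\,dz=O(1/(aM))$ for all $y,z_0$. So $k_P$
also has a primitive of size $O(1/M)$.

Let $B_P$ be the block $B$ of Lemma \ref{l:block} with profile $k_P$. Then
\[
\langle h^M,B_P^*u_P\rangle=\Lambda_I(u_P,k_P,h^M)
=\langle u_P,T_Pk_P\rangle\ge2^{-2n-2}|I|^{1/2}.
\]
Fix an interval $J$. Apply Lemma \ref{l:bessel}, with $U=1$ and
$F=h^M\one_{J^*}$, to the tiles of $\PP_n$ with $M_P=M$ and $I_P\subset J$. For
these tiles,
\[
2^{-4n}\sum|I_P|\lesssim
\big(1+\lambda_n^{-1/4}\CC(\PP_n)\big)\int_{J^*}|h^M|^2 .
\]
Only $M\ge1/|J|$ occur, because $M_P\ge1/b_j\ge1/a_j$. Summing over $M$ by (C1)
gives $\CC(\PP_n)\lesssim2^{4n}+A^{-1/4}\CC(\PP_n)$. For large $A$ the last
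term is absorbed.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Multiplying $h$ by a small constant, we may assume that $\|T_P\|\le1$ for all
$P$. Let $E_{P,n}$ and $E'_{P,n}$ be the orthogonal projections onto the spans
of the left and right singular vectors of $T_P$ with singular values in
$(2^{-n-1},2^{-n}]$. Then
\begin{equation}\label{svd}
|\langle f_{N_P},T_Pg_{M_P}\rangle|\le
\sum_{n\ge0}2^{-n}\,\|E_{P,n}f_{N_P}\|_2\,\|E'_{P,n}g_{M_P}\|_2 .
\end{equation}
We claim that for all $N$, $M$ and $F\in L^2$,
\begin{equation}\label{claim}
\sum_{P:\,N_P=N}\|E_{P,n}F\|_2^2+\sum_{P:\,M_P=M}\|E'_{P,n}F\|_2^2
\lesssim(n+1)\|F\|_2^2 .
\end{equation}

Consider the first sum. In it $\beta$ determines $j$, and
$\|E_{P,n}F\|_2\le\|F\|_{L^2(I_P^*)}$. So each $\beta$ contributes
$O(\|F\|_2^2)$, and there are $O(n+1)$ values of $\beta$ below $\lambda_n$.
Every other tile with $E_{P,n}F\ne0$ belongs to $\PP_n$. For such a tile, the
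unit vector $\phi_P=E_{P,n}F/\|E_{P,n}F\|_2$ equals $T_Pu_P$ with
$\|u_P\|_2\le2^{n+1}$, and $\langle F,\phi_P\rangle=\|E_{P,n}F\|_2$. By Lemmas
\ref{l:bessel} and \ref{l:pack}, these tiles contribute at most a constant
times
\[
(1+2^{2n}\,2^{-6n}\,2^{4n})\|F\|_2^2=2\|F\|_2^2 .
\]
The second sum is treated in the same way, with $T_P^*$ in place of $T_P$.

Now sum \eqref{svd} over $P$, and use Cauchy--Schwarz and \eqref{claim}. The
left side of \eqref{goal} is at most a constant times
\[
\sum_{n\ge0}(n+1)2^{-n}\Big(\sum_N\|f_N\|_2^2\Big)^{1/2}
\Big(\sum_M\|g_M\|_2^2\Big)^{1/2}\lesssim\|f\|_2\|g\|_2 .
\]
This proves Proposition \ref{p:diag} and the Main Theorem.
\end{proof}

\section{\bf Remarks}\label{s:rem}

\noindent\textbf{1) The scope of the shortcut.}
For $T_P$ we have $\theta=bq'/(ap')$. If $\g\in\NF$, then
\[
a^2(\log|\theta|)''=\frac1{p'}\Big(\frac{(\log|q'/p'|)'}{p'}\Big)'+O(b/a).
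\]
So \eqref{third} holds for large $|j|$ provided that
\[
(Q''/Q')'\ne0\ \text{ at an end where }\g'\to0,\qquad
(Q''/Q'^2)'\ne0\ \text{ at an end where }|\g'|\to\infty .
\]
These are the two conditions imposed in \cite{GX}. Both hold when $Q$ is a
multiple of $|t|^d$ on each half-line, with $d\ne0,1$.

The first condition follows from (b), since $sr'(s)=Q'(t)/Q''(t)$ at
$s=Q'(t)$. At infinity it implies the second. Indeed, on $t>0$ the function
$Q''/Q'$ is then positive, strictly monotone, and halved when $t$ is doubled,
so it and $1/Q'$ both have negative derivative. The case $t<0$ follows by
reflection. Thus Section \ref{s:short} proves the theorem of \cite{Lie} except
possibly when $|\g'|\to\infty$ at the origin. The decay it gives is
$\beta^{-1/8}$ up to a logarithm, where the uniform rate in \cite{Lie} is
$\beta^{-1/16}$.

\medskip
\noindent\textbf{2) Why Section \ref{s:proof} is included.}
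The argument of \cite{Lie} is written for $\g'\to0$ at the origin. In the
opposite case, the second condition above does not follow from membership in
$\NF$. To see this, take a smooth $\omega\le1$ on $(0,\infty)$ with
$\omega(2t)=\omega(t)$. Choose it $C^1$-close to $1$ on $[1,2]$ and equal to
$1$ on some interval, but not identically $1$. Let $\g$ be even, with $\g(0)=0$
and
\[
\g'(t)=\exp\Big(-\int_1^t\omega(s)\,\frac{ds}{s}\Big),\qquad t>0 .
\]
Then $\g(2t)=\mu\g(t)$ with $1<\mu<2$, so $\g_j=Q=\g$ for all $j$. Also
$Q'/Q''=-t/\omega(|t|)$, and hence $\g\in\NF$. But where $\omega=1$ the graph
of $\g$ is a logarithmic arc, and $Q''/Q'^2$ is constant there. Logarithmic
arcs are among the obstructions to single-scale smoothing found in \cite{HL}
for the two-dimensional version of the operator. We therefore do not expect
uniform decay for this curve, and Section \ref{s:proof} does without it.

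\end{document}
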